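\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[A short proof of Katzman's theorem]
{A short proof of Katzman's theorem on associated primes of a local cohomology module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

Let $I$ be an ideal of a Noetherian ring $R$. Huneke \cite{H} asked whether the
sets $\Ass H^i_I(R)$ are always finite. Singh \cite{S1} gave a counterexample
over $\mathbb{Z}$, and Katzman \cite{K2} gave one over an arbitrary field which
is also a counterexample for local rings. Ma \cite{M} has since found
counterexamples over ramified regular local rings, and Bhatt and Ma \cite{BM}
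have used abelian varieties to produce local cohomology modules with infinitely
many minimal primes.

Katzman presents the graded components of his module by tridiagonal matrices,
isolates a square block by means of a bigrading, and finds its determinant by
induction. Singh and Swanson recover the result from a theorem on multidiagonal
matrices and the same determinant \cite[Theorem 2.6, Remark 2.7]{SS}. For a
related hypersurface they also find the annihilator of a single class, by
solving a three-term recurrence \cite[Lemma 4.4]{SS}.

This note proves Katzman's theorem, over every field and with its local
corollary, using no matrices, determinants or induction. In suitable coordinates
his equation defines two lines through the origin of a plane. A homogeneous
polynomial is a multiple of this equation as soon as it vanishes at one nonzero
point of each line, so the computation consists of two substitutions.

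Several ingredients are borrowed. The plan of following one explicit class and
reducing its vanishing to a polynomial congruence comes from \cite{S1} and
\cite[Proposition 2.2]{SS}, and our class is modelled on those in \cite{SS}. Here
the reduction is done in the \v{C}ech complex instead of a direct limit, and
amounts to discarding monomials. The passage from annihilators to associated
primes is standard (compare \cite[Lemma 2.4]{SS}). The factorisation of Katzman's
equation is noted in \cite{S2} and \cite{SS}, where it shows that his ring is not
a domain. The link between roots of unity and multiples of a binary form of the
shape $aX^d+bY^d$ is also known; see \cite{BKP}. What I have not found in earlier
work is the use of the factorisation to compute the annihilator by evaluation.

\section{\bf Katzman's example}

Fix a field $k$ and put $A=k[s,t]$, $R_0=A[x,y]$ and $S=R_0[u,v]$. Katzman's ring
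is $R=S/fS$, where
$$f=sx^2v^2-(t+s)xyuv+ty^2u^2 .$$
It is graded by total degree in $u$ and $v$, so that $R_+=(u,v)R$. The \v{C}ech
complex on $u,v$ gives
$$H:=H^2_{R_+}(R)=S_{uv}/(S_u+S_v+fS_{uv}).$$
Set $X=x/u$ and $Y=y/v$. Then $S_{uv}=A[X,Y,u^{\pm1},v^{\pm1}]$ and
$$f=u^2v^2q, \qquad\text{where}\quad q=(X-Y)(sX-tY).$$
For $d\geq 2$ let $\eta_d\in H_{-d}$ be the class of $XY^{d-1}$ and, with the sign
used in \cite{K2}, let
$$\tau_{d-1}=(-1)^{d-1}\,\frac{t^d-s^d}{t-s}\in A .$$

\begin{lem}\label{lemma}\hfil
\begin{itemize}
\item[(i)] Let $d\geq2$ and $c\in A$. There exist $a,b\in A$ with
\begin{equation}\label{cong}
cXY^{d-1}\equiv aX^d+bY^d \pmod{qA[X,Y]}
\end{equation}
if and only if $\tau_{d-1}$ divides $c$.
\item[(ii)] As $d$ runs through any infinite set of integers $\geq 2$ which are
nonzero in $k$, the polynomials $\tau_{d-1}$ have infinitely many non-associate
irreducible factors.
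\end{itemize}
\end{lem}

\begin{proof}
(i) The linear forms $X-Y$ and $sX-tY$ are primitive over $A$ and not
proportional. By Gauss's lemma, a form in $X,Y$ over $A$ is therefore divisible
by $q$ exactly when it vanishes at $(X,Y)=(1,1)$ and at $(X,Y)=(t,s)$. So
\eqref{cong} is equivalent to
$$c=a+b \qquad\text{and}\qquad c\,ts^{d-1}=at^d+bs^d .$$
Eliminating $b$ leaves
$$c\,s^{d-1}(t-s)=a\,(t^d-s^d).$$
This has a solution $a\in A$ if and only if $\tau_{d-1}$ divides $cs^{d-1}$, and
$\tau_{d-1}$ is coprime to $s$.

(ii) If $d\neq 0$ in $k$ then $t^d-1$ is separable, so $\tau_{d-1}$ is
squarefree. Squarefree polynomials of unbounded degree cannot all be built from
finitely many irreducibles.
\end{proof}

The following contains Theorem 1.2 of \cite{K2}.

\begin{thm}\label{main}
We have $\Ann_A\eta_d=\tau_{d-1}A$ for all $d\geq 2$. In particular $\eta_d$ is a
nonzero element of $H^2_{R_+}(R)_{-d}$ killed by $\tau_{d-1}$. The set
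$\Ass_R H^2_{R_+}(R)$ is infinite.
\end{thm}

\begin{proof}
Since $X^d\in S_u$ and $Y^d\in S_v$, Lemma \ref{lemma}(i) gives
$\tau_{d-1}\eta_d=0$. Conversely, if $c\in A$ kills $\eta_d$ then
$$cXY^{d-1}=g+h+qw \qquad\text{with } g\in S_u,\ h\in S_v,\ w\in S_{uv}.$$
Expand both sides over $A$ in the monomials $X^iY^ju^mv^n$, and keep only those
with $m=n=0$ and $i+j=d$. The $A$-modules $S_u$ and $S_v$ are spanned by
monomials, and of the monomials kept, only $X^d$ lies in $S_u$ and only $Y^d$
lies in $S_v$. As $q$ is a form in $X,Y$, what remains of $qw$ lies in $qA[X,Y]$.
We obtain a congruence \eqref{cong}, so $\tau_{d-1}$ divides $c$.

Now let $P_1,\dots,P_r$ be the minimal primes of $\Ann_R\eta_d$. They are
associated to $R\eta_d$, and hence to $H$. If $\pi$ is an irreducible factor of
$\tau_{d-1}$ then
$$\textstyle\bigcap_i\,(P_i\cap A)=\sqrt{\tau_{d-1}A}\subseteq \pi A .$$
So one of the nonzero primes $P_i\cap A$ lies in the height one prime $\pi A$,
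and must equal it. By Lemma \ref{lemma}(ii), the associated primes obtained in
this way have infinitely many different contractions to $A$.
\end{proof}

\begin{cor}
Put $\mathfrak{m}=(s,t,x,y,u,v)R$ and $T=R_\mathfrak{m}$. The set
$\Ass_T H^2_{(u,v)T}(T)$ is infinite.
\end{cor}

\begin{proof}
Give all six variables degree $1$. Then $f$ and $\eta_d$ are homogeneous, so the
minimal primes of $\Ann_R\eta_d$ are homogeneous and lie in $\mathfrak{m}$. The
primes found above therefore extend to distinct associated primes of
$H_\mathfrak{m}\cong H^2_{(u,v)T}(T)$.
\end{proof}

\begin{rmk}
These primes can be named. Let $\pi$ be an irreducible factor of $\tau_{d-1}$ and
let $P\in\Ass_R H$ contract to $\pi A$. Then $u,v\in P$ and $s,t\notin P$. After
inverting $sx$, the equation $f=0$ makes $v^2$ a multiple of $u$, so $H_{sx}=0$.
Likewise $H_{ty}=0$. Hence $x,y\in P$, and $P=(\pi,x,y,u,v)R$.
\end{rmk}

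\section{\bf An application to associated primes of Frobenius powers}

The same lemma proves Theorem 2.1 of \cite{K2}, which extends an example from
\cite{K1}. Keep $A=k[s,t]$ and put
$$Q=A[x,y]/\bigl(xy(x-y)(sx-ty)\bigr).$$
The hypothesis below holds for every infinite $\mathcal{S}$ in characteristic
zero. In characteristic $p$ it holds whenever $\mathcal{S}$ contains infinitely
many powers of $p$.

\begin{thm}
If a set $\mathcal{S}$ of positive integers contains infinitely many $n$ with
$n-1\neq 0$ in $k$, then $\bigcup_{n\in\mathcal{S}}\Ass_Q Q/(x^n,y^n)$ is
infinite.
\end{thm}

\begin{proof}
Let $n\geq 3$ and $c\in A$. In $A[x,y]$ we have
$(x^n,y^n):xy=(x^{n-1},y^{n-1})$, so
$$c\,x^2y^{n-1}\in\bigl(x^n,\,y^n,\,xy\,q(x,y)\bigr)
\iff c\,xy^{n-2}\in\bigl(x^{n-1},\,y^{n-1},\,q(x,y)\bigr).$$
Taking components of degree $n-1$ in $x,y$, we see that the second condition
amounts to a congruence \eqref{cong} with $d=n-1$. Thus the class of $x^2y^{n-1}$
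in $Q/(x^n,y^n)$ has annihilator $\tau_{n-2}A$ in $A$. As in the second paragraph
of the proof of Theorem \ref{main}, every irreducible factor of $\tau_{n-2}$
generates the contraction of an associated prime of $Q/(x^n,y^n)$. Now apply
Lemma \ref{lemma}(ii).
\end{proof}

\end{document}
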